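# Hilbert-space topology of moduli spaces of metric and measured spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishiki proved that the Gromov–Hausdorff space is homeomorphic to $\ell^2$. We extend this to compact spaces carrying finitely many points and probability measures, to metric measure spaces with the box or $L^p$-transportation topology, and to pointed proper spaces. The proof embeds all these spaces isometrically and continuously in one Banach space, canonically up to one compact group. We also show that two natural strengthenings of Ishiki's theorem are false. A generic compact metric space is the centre of arbitrarily small Gromov–Hausdorff balls that are not simply connected, and the Nakajima–Shioya compactification is not locally contractible. This settles five of Ishiki's six questions.

## 1. Introduction

### 1.1 Previous results

Let $\mathcal M$ be the space of isometry classes of nonempty compact metric spaces, with the Gromov–Hausdorff distance $d_{GH}$. Ishiki [8] proved that $\mathcal M\cong\ell^2$, answering a question of Antonyan. By Zava's non-embedding theorem [18], the homeomorphism cannot be bi-Lipschitz.

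Less was known for spaces with measures. Ishiki showed that the Gromov–Hausdorff–Prokhorov space deformation retracts onto a copy of $\mathcal M$, and that its subspace of invariant full-support measures is an absolute retract (AR). Kazukawa, Nakajima and Shioya [9] proved that the space of metric measure spaces with the box topology is contractible and locally path connected. Caković, Pasqualetto and Schultz [3] identified that space with a quotient of the space of probability measures on the Urysohn space.

Ishiki [8, §15] asks six questions.

1. Is the space of metric measure spaces with the box topology homeomorphic to $\ell^2$?
2. Is the Nakajima–Shioya compactification $\overline{\mathcal M}$ of $\mathcal M$ [13] a Hilbert cube?
3. Are all sufficiently small balls about each point of $\mathcal M$ contractible?
4. Does each small ball $B(X,r)$ contract in $B(X,Cr)$, for some $C=C(X)$?
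5. Is Gromov's space of pyramids of metric measure spaces a Hilbert cube?
6. Is the Gromov–Hausdorff–Prokhorov space homeomorphic to $\ell^2$?

To my knowledge all six were open. Later work such as [5] concerns isometric embeddings into $\mathcal M$. We answer 1 and 6 positively, and 2, 3 and 4 negatively. Question 5 is not addressed.

### 1.2 New results

We consider three families of spaces of isomorphism classes. In the first two, the distance is an infimum over isometric embeddings of two objects into a common metric space.

**(a)** For $k,l\ge0$, the space $\mathcal M_{k,l}$ consists of nonempty compact metric spaces with $k$ marked points and $l$ Borel probability measures of arbitrary support. One minimizes the maximum of the Hausdorff distance, the distances between corresponding points, and the Prokhorov distances between corresponding measures [10]. Thus $\mathcal M_{0,0}=\mathcal M$, and $\mathcal M_{0,1}$ is the Gromov–Hausdorff–Prokhorov space.

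**(b)** An *mm-space* is a complete separable metric space with a Borel probability measure of full support. For $1\le p<\infty$, the space $\mathcal X_p$ consists of mm-spaces with finite $p$th moment, and one minimizes the Wasserstein distance $W_p$. This is Sturm's $L^p$-transportation distance [14]. The space $\mathcal X_0$ consists of all mm-spaces, and one minimizes $W_0$, the optimal transport cost for $\min(d,1)$. Its topology is the box topology, equivalently the Gromov–Prokhorov topology [3, 6, 11].

**(c)** The space $\mathcal M_*$ consists of pointed proper metric spaces with the pointed Gromov–Hausdorff topology. We use Gromov's metric [7]. It is the infimum, capped at $1/2$, of those $\varepsilon$ for which the two spaces embed in a common space with their base points $\varepsilon$-close and with the $1/\varepsilon$-ball of each lying in the $\varepsilon$-neighbourhood of the other.

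**Theorem 1.** *Each of the spaces $\mathcal M_{k,l}$ $(k,l\ge0)$, $\mathcal X_p$ $(p=0$ or $1\le p<\infty)$ and $\mathcal M_*$ is homeomorphic to $\ell^2$.*

Ishiki's theorem is the case $\mathcal M_{0,0}$. Our proof does not assume it. The main tool is the following exact embedding theorem. Put
$$G=\prod_{n\ge1}O(n),\qquad Q=\Big\{q\in\bigoplus_{n\ge1}\mathbb R^n: |q_n|\le2^{-n}\ \text{for all } n\Big\},\qquad E=C(Q).$$
The sum is a Hilbert sum, so $Q$ is a compact convex subset of a Hilbert space. The compact group $G$ acts continuously on the separable Banach space $E$ by the linear isometries $(gu)(q)=u(g^{-1}q)$.

**Theorem 2.** *To each mm-space $(X,\mu)$ one can assign a $G$-orbit $\mathcal J(X,\mu)$ of isometric embeddings $X\to E$, compatibly with isomorphisms, so that the following holds.*

*Let $\mu_j\to\mu$ weakly on a complete separable metric space $Z$, with supports $X_j$ and $X$, and let $J\in\mathcal J(X,\mu)$. Then there are $J_j\in\mathcal J(X_j,\mu_j)$ such that, along any subsequence,*
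$$x_j\in X_j,\quad x_j\to x\in X\quad\Longrightarrow\quad J_j(x_j)\to J(x).\tag{1}$$

The next two theorems answer Questions 2, 3 and 4.

**Theorem 3.** *Let $\omega:(0,\infty)\to(0,\infty)$ satisfy $\omega(r)\ge r$ and $\omega(r)\to0$ as $r\to0$. For every $X$ in a residual subset of $\mathcal M$, there are arbitrarily small $r>0$ such that some loop in $B(X,r)$ is not null-homotopic in $B(X,\omega(r))$.*

*Consequently, no nonempty open subset of $\mathcal M$ is uniformly homeomorphic to an open subset of a normed space.*

The choice $\omega(r)=r+\sqrt r$ answers Questions 3 and 4.

**Theorem 4.** *There are a point $\Xi\in\overline{\mathcal M}$ and a neighbourhood $U$ of $\Xi$ such that every smaller neighbourhood of $\Xi$ contains a singular $2$-sphere that is nonzero in $H_2(U;\mathbb Z)$. Hence $\overline{\mathcal M}$ is not locally contractible, is not an absolute neighbourhood retract, and is not a Hilbert cube.*

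### 1.3 Credit and standard tools

Several ideas in the proof of Theorem 1 come from [8]: canonical measures, spectral subspaces taken modulo a product of orthogonal groups, the use of Antonyan's orbit theorem, and products with equilateral spaces. There the spectral subspaces give local approximations of compact spaces. Here we apply them to a compact convex set of Lipschitz functions and then use the Banach–Mazur evaluation map. The resulting embeddings are global and exactly isometric, and $X$ need not be compact or bounded.

Write $\mathcal K(Y)$ for the nonempty compact subsets of $Y$ with the Hausdorff metric. Write $\mathcal P_p(Y)$ for the probability measures with the metric $W_p$, with finite $p$th moment if $p\ge1$. Then $\mathcal P=\mathcal P_0$ carries the weak topology. We use the following known facts.

**(F1)** A sequence in one of the spaces (a)–(c) converges if and only if its terms and its limit embed isometrically in one complete separable space $Z$ in which the data converge. One obtains $Z$ by gluing almost optimal embeddings along the limit [3, 7, 10, 14]. In case (c), convergence in $Z$ means $o_j\to o$ together with *local Hausdorff convergence*: for all $R,\varepsilon>0$ and all large $j$, the set $X_j\cap B(o,R)$ lies within $\varepsilon$ of $X$, and $X\cap B(o,R)$ lies within $\varepsilon$ of $X_j$.

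**(F2)** (Toruńczyk [15].) A Polish AR $S$ is homeomorphic to $\ell^2$ if it has the *discrete approximation property*: for every open cover $\mathcal U$ and every sequence of continuous maps $f_i:[0,1]^{\mathbb N}\to S$, there are continuous maps $g_i$, each $\mathcal U$-close to $f_i$, whose images form a discrete family.

**(F3)** (Antonyan [1, Theorem 8].) Let $G$ be a compact metrizable group. Call a metrizable $G$-space $Y$ a *$G$-AE* if every continuous equivariant map into $Y$ from a closed invariant subset of a metrizable $G$-space has a continuous equivariant extension. If $Y$ is a $G$-AE, then $Y/G$ is an AR.

**(F4)** (Curtis [4, Theorem 1.6].) If $Y$ is a connected, locally path connected metric space, then $\mathcal K(Y)$ is an AR.

## 2. Proof of Theorem 2

### Step 1. A compact convex set of Lipschitz functions

Let $\mu\in\mathcal P(Z)$. For a measurable real function $f$, let $c(f)$ be the unique real number with $\int\arctan(f-c(f))\,d\mu=0$. The functional $c$ is monotone and odd, and it commutes with adding constants.

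Put $r(z)=c(d(z,\cdot))$. Applying $c$ to
$$d(z,z')-d(z',\cdot)\le d(z,\cdot)\le d(z,z')+d(z',\cdot)$$
shows that $r$ is a Katětov function:
$$|r(z)-r(z')|\le d(z,z')\le r(z)+r(z').\tag{2}$$
In particular $r\ge0$. If $\mu_j\to\mu$ weakly, then $r_j\to r$ pointwise. Indeed, $\arctan(d(z,\cdot)-t)$ is bounded and continuous, and is strictly decreasing in $t$.

For an mm-space $(X,\mu)$, let $L$ be the set of $1$-Lipschitz functions $f:X\to\mathbb R$ with $|f|\le r$. It is convex, and it is compact and metrizable under pointwise convergence. By (2) it contains $d(x,\cdot)-r(x)$ for each $x$. Hence
$$d(x,y)=\max_{f\in L}|f(x)-f(y)|.\tag{3}$$
For $f\in L$ put $\tilde f=f/(1+r)$, so that $|\tilde f|\le1$.

### Step 2. Frames

Define
$$k_0(x,y)=\int e^{-d(x,z)-d(y,z)}\,d\mu(z),\qquad k=e^{k_0-1}.$$
Let $T$ be the integral operator on $L^2(\mu)$ with kernel $k$. Since $0<k\le1$, it is Hilbert–Schmidt and $\|T\|\le1$. Expanding the exponential gives
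$$\langle Tf,f\rangle=e^{-1}\sum_{m\ge0}\frac1{m!}\int_{X^m}\Big(\int f(x)\prod_{i=1}^me^{-d(x,z_i)}\,d\mu(x)\Big)^2d\mu^{\otimes m}(z).$$

Suppose this vanishes. By continuity in $z$ and full support, $f$ is orthogonal to every finite product of functions $e^{-d(\cdot,z)}$, including the empty product. These products form a multiplicative family of bounded functions that generates the Borel $\sigma$-algebra. The monotone class theorem gives $f=0$. So $T$ is positive and injective.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $T$ with multiplicity, padded with zeros if $L^2(\mu)$ is finite-dimensional. Put $\gamma_n=\lambda_n-\lambda_{n+1}$. When $\gamma_n>0$, the eigenvectors with eigenvalue at least $\lambda_n$ span an $n$-dimensional space $V_n$. The union of these spaces is dense in $L^2(\mu)$, because $T$ is injective.

A *frame* is a sequence $A=(A_n)$ of maps $A_n:L^2(\mu)\to\mathbb R^n$ of the following form. If $\gamma_n=0$, then $A_n=0$. If $\gamma_n>0$, then
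$$A_nf=\gamma_n\big(\langle f,\psi_{n,i}\rangle\big)_{i=1}^n$$
for some orthonormal basis $(\psi_{n,i})_i$ of $V_n$. The bases for different $n$ are chosen independently, so the frames form a single $G$-orbit.

### Step 3. The embeddings

Given a frame, define
$$\phi:L\to Q,\qquad \phi(f)=(2^{-n}A_n\tilde f)_n.$$
This map is affine, and it is continuous by dominated convergence. It is injective because $\bigcup V_n$ is dense and $\mu$ has full support. So it is a homeomorphism onto a compact convex set $K\subset Q$.

Let $\pi:Q\to K$ be the nearest-point projection. Then $F=\phi^{-1}\circ\pi:Q\to L$ is a continuous surjection. Define
$$J(x)(q)=F(q)(x).$$
By (3), $J:X\to E$ is an isometric embedding.

Replacing $A$ by $gA$ replaces $\phi$ by $g\phi$, $\pi$ by $g\pi g^{-1}$, and $F$ by $F\circ g^{-1}$. It therefore replaces $J$ by $gJ$. Let $\mathcal J(X,\mu)$ be the resulting orbit. The construction is intrinsic, so it is compatible with isomorphisms.

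### Step 4. Continuity

Let $\mu_j\to\mu$ on $Z$, and fix a frame $A$ that gives $J$. By Skorokhod's representation theorem, there are random variables $\xi_j,\xi$ on a probability space $\Omega$, with laws $\mu_j,\mu$, such that $\xi_j\to\xi$ almost surely. Composition with them identifies $L^2(\mu_j)$ and $L^2(\mu)$ with closed subspaces of $L^2(\Omega)$.

Extend all operators by zero on the orthogonal complements. Then $T_j$ has kernel $k_j(\xi_j(\omega),\xi_j(\omega'))$. Two applications of dominated convergence, first inside $k_{0,j}$ and then on $\Omega^2$, give $T_j\to T$ in Hilbert–Schmidt norm.

It follows that $\gamma_{j,n}\to\gamma_n$ for each $n$. If $\gamma_n>0$, continuous functional calculus shows that the orthogonal projections onto $V_{j,n}$ converge in norm to the projection onto $V_n$. For large $j$, project the given basis of $V_n$ to $V_{j,n}$ and apply Gram–Schmidt. If $\gamma_n=0$, every choice satisfies $\|A_{j,n}\|=\gamma_{j,n}\to0$. We obtain frames with $A_{j,n}\to A_n$ in norm for every $n$. Let $\phi_j,K_j,\pi_j,F_j,J_j$ be the associated objects.

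Let $\hat L_j$ and $\hat L$ be the sets of $1$-Lipschitz functions on $Z$ bounded in absolute value by $r_j$ and $r$. By McShane extension and truncation, they restrict onto $L_j$ and $L$. We note three properties.

- Every sequence $f_j\in\hat L_j$ has a subsequence that converges pointwise to an element of $\hat L$.
- Every $f\in\hat L$ is the pointwise limit of its truncations $\max(-r_j,\min(f,r_j))\in\hat L_j$.
- If $f_j\in\hat L_j$ converges pointwise to $f$, then $\phi_j(f_j|_{X_j})\to\phi(f|_X)$.

For the third, note that $f_j$ and $r_j$ are $1$-Lipschitz. Hence $\tilde f_j(\xi_j)\to\tilde f(\xi)$ almost surely, and so in $L^2(\Omega)$.

Together these properties show that $K_j\to K$ in the Hausdorff metric of the compact space $Q$.

Now let $q_j\to q$ in $Q$, and let $x_j\to x$ as in (1). Every limit point of $\pi_j(q_j)$ lies in $K$, at distance $\operatorname{dist}(q,K)$ from $q$. So $\pi_j(q_j)\to\pi(q)$.

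Extend $F_j(q_j)$ to $f_j\in\hat L_j$. Every subsequential limit $f$ of the $f_j$ satisfies $\phi(f|_X)=\pi(q)$, that is, $f|_X=F(q)$. Therefore
$$J_j(x_j)(q_j)=f_j(x_j)\longrightarrow F(q)(x)=J(x)(q).$$
The same argument applies along any subsequence. Since $Q$ is compact and $J(x)$ is continuous, $J_j(x_j)\to J(x)$ uniformly on $Q$. ∎

## 3. Canonical measures

To apply Theorem 2 in cases (a) and (c), we need a canonical measure. The next statement is the main result of Part I of [8]. We give a short independent proof.

**Lemma 5** (Ishiki). *Every nonempty compact metric space $X$ can be given a probability measure $m_X$ of full support, compatibly with isometries, so that $m_{X_j}\to m_X$ weakly whenever $X_j\to X$ in Hausdorff distance in a metric space $Z$.*

*Proof.* Let $\Lambda_X$ be the compact set of $1$-Lipschitz functions $X\to[0,1]$. For $\mathbf f\in\Lambda_X^n$ put
$$e(\mathbf f)=\max_{f\in\Lambda_X}\min_i\|f-f_i\|_\infty,\qquad e_n=\min_{\mathbf f\in\Lambda_X^n}e(\mathbf f).$$
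Then $e_n\to0$. For $\mu\in\mathcal P(X)$ define
$$\Phi_n(\mu)=\max_{\mathbf f\in\Lambda_X^n}\Big[\frac1n\sum_{i=1}^n\Big(\int f_i\,d\mu\Big)^2-n\big(e(\mathbf f)-e_n\big)\Big],\qquad \Phi=\sum_{n\ge1}2^{-n}\Phi_n.$$
Each $\Phi_n$ is continuous and convex, with values in $[0,1]$. Every maximizing tuple satisfies $e(\mathbf f)\le e_n+1/n$.

Let $\mu\ne\nu$. For large $n$, a maximizing tuple at $(\mu+\nu)/2$ therefore contains a function whose $\mu$- and $\nu$-integrals differ. For such $n$ the midpoint inequality for $\Phi_n$ is strict. So $\Phi$ is strictly convex.

For integers $s\ge1$ put
$$b_s(\mu)=\min_{x\in X}\int\big(1/s-d(x,y)\big)_+\,d\mu(y),\qquad \beta_s=\max_{\mu\in\mathcal P(X)} b_s(\mu)>0.$$
The function $b_s$ is continuous and concave, so $\Phi-2b_s/\beta_s$ has a unique minimizer $\mu_s$. The minimum is at most $-1$, which forces $b_s(\mu_s)>0$. Hence $m_X=\sum_s2^{-s}\mu_s$ has full support. The construction is intrinsic.

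For continuity we may assume that $Z$ is compact. Restriction $\Lambda_Z\to\Lambda_X$ is onto. So all extrema over $\Lambda_X$ may be taken over $\Lambda_Z$, using the seminorm $\max_X|f|$, which is jointly continuous in $(X,f)$. Thus $\Phi$ and $b_s$ are jointly continuous in $(X,\mu)$.

Moreover, $\mathcal P(X_j)\to\mathcal P(X)$ as compact subsets of $\mathcal P(Z)$. It follows that the numbers $\beta_s$ converge, and that every limit point of the minimizers is a minimizer for $X$. Uniqueness gives convergence of each $\mu_s$, and hence of $m_{X_j}$. ∎

For pointed spaces we use Mandelkern's metric [12]. Given a complete pointed space $(Z,o)$, put $h(z)=1/(1+d(o,z))$. On $Z^+=Z\cup\{\infty\}$ define
$$d^+(x,y)=\min\{d(x,y),\,h(x)+h(y)\},\qquad d^+(x,\infty)=h(x).$$
This is a metric because $h$ is $1$-Lipschitz. A sequence tends to $\infty$ exactly when it leaves every bounded set. If $d^+(x,y)<h(x)$, then $y\ne\infty$ and $d^+(x,y)=d(x,y)$. These observations give the following.

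- The space $Z^+$ is complete.
- A subset $X\subset Z$ is proper exactly when $X\cup\{\infty\}$ is compact.
- Local Hausdorff convergence of proper subsets is Hausdorff convergence of these compact sets.

For a pointed proper space $(X,o)$, let $m_{X,o}$ be the normalization of $h\cdot m_{X^+}$, where $h(\infty)=0$. This is a probability measure of full support on $X$.

Suppose $X_j\to X$ in the local Hausdorff sense in $Z$, with a common base point $o$. For every bounded continuous $\varphi$ on $Z$, the function $\varphi h$ extends continuously to $Z^+$. Lemma 5 therefore gives
$$m_{X_j,o}\to m_{X,o}\quad\text{weakly on }Z.\tag{4}$$
A common base point can always be arranged in (F1): embed $Z$ in a separable Banach space and translate $X_j$ by $o-o_j$.

## 4. Proof of Theorem 1

Let $\mathcal S$ be one of the spaces in Theorem 1. Define its *embedded version* $\mathcal S(E)$ as follows.

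- **(a)** The set of $(K,(x_i),(\mu_i))\in\mathcal K(E)\times E^k\times\mathcal P(E)^l$ with all $x_i\in K$ and all $\mu_i(K)=1$.
- **(b)** The space $\mathcal P_p(E)$.
- **(c)** The set of $K\in\mathcal K(E^+)$ that contain $0$ and $\infty$, where $E$ has base point $0$.

In each case $\mathcal S(E)$ is a complete separable metric space on which $G$ acts continuously by isometries. The orbit metric makes $\mathcal S(E)/G$ complete and separable.

Taking isomorphism classes defines a map
$$\tau:\mathcal S(E)/G\to\mathcal S.$$
In case (b) we pass to the support, and in case (c) we remove $\infty$. By (F1), $\tau$ is continuous.

**Lemma 6.** *The map $\tau$ has a continuous right inverse.*

*Proof.* Assign to an object the orbit of the following element.

- **(a)** $(J(X),(Jx_i),(J_*\mu_i))$, with $J\in\mathcal J(X,m_X)$.
- **(b)** $J_*\mu$, with $J\in\mathcal J(X,\mu)$.
- **(c)** $(J(X)-J(o))\cup\{\infty\}$, with $J\in\mathcal J(X,m_{X,o})$.

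This is a well-defined right inverse of $\tau$. In case (c) we use that $G$ acts linearly.

Realize a convergent sequence in a space $Z$ as in (F1), with a common base point in case (c). The measures that define $\mathcal J$ converge weakly, by Lemma 5 in case (a) and by (4) in case (c). So Theorem 2 provides embeddings $J_j$ satisfying (1). We check each kind of datum.

*Points.* The images of marked points and base points converge by (1).

*Sets.* In cases (a) and (c), every bounded sequence $x_j\in X_j$ has a subsequence converging to a point of $X$. Conversely, every point of $X$ is a limit of points $x_j\in X_j$. By (1), the sets $J_j(X_j)$ and $J(X)$ have the same two properties. Since $J(X)$ is proper, this gives Hausdorff convergence in case (a) and local Hausdorff convergence in case (c).

*Measures.* Suppose $\nu_j\to\nu$ weakly, with $\nu_j(X_j)=\nu(X)=1$. Skorokhod's theorem and (1) give $(J_j)_*\nu_j\to J_*\nu$ weakly.

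*Moments.* In case (b) with $p\ge1$, fix $x\in X$ and points $x_j\in X_j$ tending to $x$. The $p$th moment of $(J_j)_*\mu_j$ about $J_j(x_j)$ equals that of $\mu_j$ about $x_j$. So it converges to the $p$th moment of $J_*\mu$ about $J(x)$. Also $J_j(x_j)\to J(x)$. Weak convergence together with convergence of $p$th moments is $W_p$-convergence [17, Theorem 6.9]. ∎

**Lemma 7.** *The space $\mathcal S(E)$ is a $G$-AE.*

*Proof.* We first treat the spaces $E$, $\mathcal P_p(E)$, $\mathcal K(E)$ and $\mathcal K(E^+)$ by the standard averaging argument. For hyperspaces the conclusion is due to Antonyan [2]. Let $f$ be an equivariant map into one of these spaces, defined on a closed invariant subset of a metrizable $G$-space.

The map $f$ has a continuous extension $\bar f$, not necessarily equivariant. For the hyperspaces this follows from (F4). The space $E^+$ is connected and locally path connected, since rays lead to $\infty$. For $E$ and $\mathcal P_p(E)$, use Dugundji's formula $\bar f(t)=\sum_i\chi_i(t)f(a_i)$, where $(\chi_i)$ is a canonical partition of unity on the complement of the closed set. The proof of its continuity needs only that balls are convex and that finite convex combinations depend continuously on the coefficients. Both hold for $W_p$, since optimal transport costs are convex [17, Theorem 4.8].

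Now replace $\bar f(t)$ by
$$\bigcup_{g\in G}g^{-1}\bar f(gt)\qquad\text{or}\qquad\int_Gg^{-1}\bar f(gt)\,dg,$$
using the union for hyperspaces and the Haar integral otherwise. The result is an equivariant extension of $f$. The distance between its values at $t$ and $t'$ is at most the supremum over $g$ of the distance between $\bar f(gt)$ and $\bar f(gt')$. So it is continuous, by compactness of $G$.

This proves case (b). Products and equivariant retracts of $G$-AEs are $G$-AEs. Case (c) follows from the retraction $K\mapsto K\cup\{0,\infty\}$.

For case (a), define a probability measure $\kappa(K,z)$ on $K$ for $K\in\mathcal K(E)$ and $z\in E$. If $z\in K$, let $\kappa(K,z)=\delta_z$. Otherwise let it be the normalization of
$$\big(2\operatorname{dist}(z,K)-\|z-y\|\big)_+\,dm_K(y).$$
By Lemma 5, $\kappa$ is well defined and continuous where $z\notin K$. It is also continuous where $z\in K$, because $\kappa(K',z')$ is carried by the closed ball of radius $2\operatorname{dist}(z',K')$ about $z'$.

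Given an element of $\mathcal K(E)\times E^k\times\mathcal P(E)^l$, first add the points $x_i$ to $K$. Then replace each $\mu_i$ by $\int\kappa(K,z)\,d\mu_i(z)$. This operation is continuous, by Skorokhod's theorem and dominated convergence. It is an equivariant retraction onto $\mathcal S(E)$. ∎

By (F3) and Lemma 7, $\mathcal S(E)/G$ is a Polish AR. By Lemma 6, $\mathcal S$ is homeomorphic to a retract of it. So $\mathcal S$ is a Polish AR. In view of (F2), the next lemma completes the proof of Theorem 1. It adapts Part IV of [8].

**Lemma 8.** *The space $\mathcal S$ has the discrete approximation property.*

*Proof.* Let $D$ be the metric of $\mathcal S$. For an object $X$, an integer $m\ge2$ and $0<t\le1$, let $P_m(X,t)$ be the space $X\times\{1,\dots,m\}$ with the metric
$$\max\{d(x,y),\ t\,\mathbf 1_{a\ne b}\}.$$
Multiply each measure by the uniform measure, and place all distinguished points in $X\times\{1\}$. Clearly $D(P_m(X,t),X)\le t$. The embeddings $(x,a)\mapsto(x,te_a)\in Z\times\ell_\infty^m$ and (F1) show that $P_m$ is continuous in $(X,t)$.

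If $m_j\to\infty$ and $t_j\ge\delta>0$, then $P_{m_j}(X_j,t_j)$ does not converge. In cases (a) and (c), this space contains $m_j$ points that are $\delta$-separated, and in case (c) they can be taken within distance $1$ of the base point. In case (b), every ball of radius $\delta/3$ has mass at most $1/m_j$. Each statement is incompatible with (F1).

Given an open cover $\mathcal U$, put
$$\varepsilon(X)=\tfrac12\sup_{O\in\mathcal U}\min\{1,D(X,\mathcal S\setminus O)\},\qquad H_m(X)=P_m(X,\varepsilon(X)).$$
The function $\varepsilon$ is positive and continuous, and $H_m$ is $\mathcal U$-close to the identity.

No sequence $H_{m_j}(X_j)$ with $m_j\to\infty$ converges. Indeed, if it converged to $Y$, the non-convergence statement above would give $\varepsilon(X_j)\to0$. Then $X_j\to Y$ and $\varepsilon(Y)=0$, a contradiction.

Hence the family $(H_m(\mathcal S))_m$ is locally finite, and each compact set meets only finitely many of its members. Given maps $f_i$ from the Hilbert cube, choose $m_1<m_2<\cdots$ so that the image of $g_i=H_{m_i}\circ f_i$ misses all earlier images. A locally finite family of disjoint compact sets is discrete. ∎

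## 5. A family of finite metric spaces

Theorems 3 and 4 rest on finite spaces with large cyclic symmetry groups. That cyclic isotropy can create homotopy in orbit spaces of hyperspaces goes back to Toruńczyk and West [16]. From now on, $p$ and $q$ denote primes that are at least $5$.

Put $n=3p$ and $\Gamma_p=\mathbb Z/2n$. Write $|x-y|$ for the cyclic distance, and $\bar x=x+n$ for the *antipode* of $x$. Define $d(x,x)=0$ and
$$\begin{aligned}
d(x,x+1)=d(x+1,x)&=8+(x\bmod 3),\\
d(x,y)&=11&&\text{if }2\le|x-y|<n/2,\\
d(x,y)&=24-d(x,\bar y)&&\text{if }|x-y|>n/2.
\end{aligned}$$
Since $n$ is odd, this covers all pairs. Since $3\mid n$, the function $d$ is symmetric. It has the following properties.

**(Γ1)** For all $x,y$ we have $d(x,y)+d(y,\bar x)=24$. If $y\notin\{x,\bar x\}$, then $d(x,y)$ is an integer in $[8,16]$ other than $12$. These two facts imply the triangle inequality.

**(Γ2)** Two points are adjacent on the cycle exactly when their distance is $8$, $9$ or $10$. For each ordered pair $(x,x')$ of adjacent points, exactly one $v$ satisfies $d(v,x)<12<d(v,x')$. Indeed, $d(v,x)<12$ means $|v-x|<n/2$.

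**(Γ3)** The isometries of $\Gamma_p$ are the translations by multiples of $3$. Indeed, an isometry preserves the cycle and the repeating pattern $8,9,10$ of its edge lengths.

Identify $\mathbb R^n$ with the functions on $\Gamma_p$ that take equal values at antipodes. The isometries act on $\mathbb R^n$ through the cyclic group $C_p$ of order $p$, generated by the shift by $3$.

Let $\operatorname{pr}$ be the equivariant projection that subtracts the mean on each of the three residue classes modulo $3$, and let $V$ be its image. Since $p$ is prime, $C_p$ acts freely on $V\setminus\{0\}$. The resulting covering defines a homomorphism $H_1((V\setminus\{0\})/C_p;\mathbb Z)\to C_p$. This gives one more property.

**(Γ4)** A path in $V\setminus\{0\}$ from a vector to its shift by $3$ projects to a loop that is nonzero in $H_1((V\setminus\{0\})/C_p;\mathbb Z)$.

## 6. Proof of Theorem 3

Let $F$ be a finite metric space. Take $\varepsilon>0$ so small that distinct values of its metric, including $0$, differ by more than $25\varepsilon$.

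Replace one point $x_0\in F$ by a copy of $\Gamma_p$ scaled by $\varepsilon$. Give each new point the distance $d(x_0,x)$ to every $x\in F\setminus\{x_0\}$. Call the resulting space $F_p$. Then $d_{GH}(F_p,F)\le12\varepsilon$, and distinct values of the metric of $F_p$ differ by at least $\varepsilon$. Every isometry of $F_p$ preserves $\Gamma_p$, which is the set of points that have another point within distance $24\varepsilon$.

**An invariant near $F_p$.** Let $Y\in B(F_p,\varepsilon/10)$. There is a correspondence between $Y$ and $F_p$ of distortion less than $\varepsilon/5$. Any such correspondence is the graph of a surjection $c:Y\to F_p$.

If $c,c'$ are two such surjections, then $d(cy,cy')$ and $d(c'y,c'y')$ differ by less than $\varepsilon$, so they are equal. Thus $c$ and $c'$ differ by an isometry of $F_p$. By (Γ3), the vector
$$w(Y)_x=\sup\{d(y,y'):c(y)=x,\ c(y')=\bar x\}\qquad(x\in\Gamma_p)$$
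is well defined in $\mathbb R^n/C_p$.

Composing $c$ with a correspondence of distortion $\delta$ changes each coordinate of $w$ by at most $\delta$, provided the total distortion stays below $\varepsilon/5$. So $w$ is continuous.

**A short essential loop.** Put $a=\varepsilon/100$. For $t\in[0,3]$ define
$$h_t(x)=a\Big(1+\cos\frac{2\pi(x-t)}n\Big)\ \text{ on }\Gamma_p,\qquad h_t=0\ \text{ elsewhere on }F_p.$$
Let $Y_t$ be the set $F_p$ with the distance $d(x,y)+h_t(x)+h_t(y)$ between distinct points. This is a metric because $h_t\ge0$. We have
$$d_{GH}(Y_t,F_p)\le2a,\qquad d_{GH}(Y_t,Y_0)\le2\pi a/p.$$
Translation by $3$ shows that $Y_3$ is isometric to $Y_0$. So $(Y_t)$ is a loop in $\mathcal M$. Moreover,
$$\big(\operatorname{pr}w(Y_t)\big)_x=2a\cos\frac{2\pi(x-t)}n.$$

The vector $w(Y_0)$ varies by more than $2a$ on the residue class of $0$. For $Y\in B(Y_0,a/2)$, some representative of $w(Y)$ differs from it by less than $a$ in each coordinate. Hence $\operatorname{pr}w(Y)\ne0$.

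So $\operatorname{pr}w$ maps $B(Y_0,a/2)$ into $(V\setminus\{0\})/C_p$. By (Γ4), the loop $(Y_t)$ is not null-homotopic in $B(Y_0,a/2)$. The radius $a/2$ does not depend on $p$.

**Genericity.** Given an integer $N\ge1$, choose $r<1/N$ with $r+\omega(r)<a/2$. Then choose $p$ with $2\pi a/p<r/2$. For every $X\in B(Y_0,r/2)$, the loop lies in $B(X,r)$, and
$$B(X,\omega(r))\subset B(Y_0,a/2).$$
Also $d_{GH}(Y_0,F)<13\varepsilon$.

Finite spaces are dense in $\mathcal M$, and $\varepsilon$ can be arbitrarily small. So the set of $X$ that admit such a loop for some $r<1/N$ contains a dense open set. Intersecting over $N$ proves the first assertion.

Finally, suppose that a homeomorphism from a nonempty open set $O\subset\mathcal M$ onto an open subset of a normed space has modulus of continuity $\alpha$, and that its inverse has modulus $\beta$. Balls in a normed space are convex. So for each $X\in O$ and all small $r$, the ball $B(X,r)$ contracts in $B(X,\omega(r))$, where $\omega(r)=r+\min\{1,\beta(\alpha(r))\}$. This contradicts the first assertion, because residual subsets of $\mathcal M$ are dense. ∎

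## 7. Proof of Theorem 4

We recall the construction in [13, §3]. For $Y\in\mathcal M$, let $\mathcal D_N(Y)$ be the set of metric spaces with at most $N$ points and diameter at most $N$ that admit a distance-nondecreasing map into $Y$. Let $\rho_N(Y,Y')\le N$ be the Hausdorff distance between $\mathcal D_N(Y)$ and $\mathcal D_N(Y')$ with respect to $d_{GH}$. Put
$$\rho=\sum_{N\ge1}2^{-N}\rho_N.$$
By [13, Main Theorem 1.2], $\rho$ induces the topology of $\mathcal M$, and the completion $\overline{\mathcal M}$ of $(\mathcal M,\rho)$ is compact.

The definition gives a transfer principle.

**(T)** *Let $N\ge25$ and $\rho_N(Y,Y')<\delta/2$. For any $y_1,\dots,y_N\in Y$ there are $y'_1,\dots,y'_N\in Y'$ with $d(y_i',y_j')\ge\min\{d(y_i,y_j),25\}-\delta$.*

Indeed, the set $\{y_i\}$ with the metric $\min(d,25)$ belongs to $\mathcal D_N(Y)$. It therefore maps with distortion less than $\delta$ into a member of $\mathcal D_N(Y')$.

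By compactness, $\Gamma_p$ converges to some $\Xi\in\overline{\mathcal M}$ as $p\to\infty$ through an infinite set $I$ of primes. Put $\eta=1/100$, and let $U$ be the open ball of radius $2^{-27}\eta$ about $\Xi$. We may assume that $\Gamma_p\in U$ for all $p\in I$.

Any two members of $U\cap\mathcal M$ satisfy $\rho_{25}<\eta/2$. So (T) applies to them with $N=25$ and $\delta=\eta$. In particular, every $Y\in U\cap\mathcal M$ has diameter at most $24+\eta$, and the truncation in (T) has no effect.

In Steps 1–3 we fix $p\in I$ and construct a continuous map
$$\theta_p:U\to\Sigma_p:=(V\cup\{\infty\})/C_p,$$
where $V\cup\{\infty\}$ is the one-point compactification of $V$. In Steps 4 and 5 we construct small spheres that these maps detect.

### Step 1. Rounding distances

Let $Y\in U\cap\mathcal M$. Call a pair $(y,y')$ *long* if $d(y,y')>24-3\eta$. Let $Y^\circ$ be the set of points that belong to a long pair.

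Take four long pairs $(y_i,y_i')$, and transfer these eight points to points $z_i,z_i'\in\Gamma_p$ by (T). Then $z_i'=\bar z_i$. Using (Γ1), we get
$$d(z_i,z_j)+\eta\ \ge\ d(y_i,y_j)\ \ge\ d(y_i,y_i')-d(y_i',y_j)\ >\ d(z_i,z_j)-4\eta.$$

Hence on $Y^\circ$ the metric $d$ is within $4\eta$ of an integer-valued function $d^*$. Moreover, *every quadruple in $(Y^\circ,d^*)$ has the distance matrix of a quadruple in $\Gamma_p$.* In particular, $d^*$ is a pseudometric that omits the value $12$, and
$$d^*(y,u)+d^*(u,y')=24\quad\text{for all long pairs }(y,y')\text{ and all }u\in Y^\circ.\tag{5}$$

Let $S\subset\Gamma_p$ be closed under antipodes. Call a map $f:S\to Y$ *admissible* if it sends antipodal pairs to long pairs and satisfies $d(fx,fz)>d(x,z)-1/2$ for all $x,z$. Every admissible map satisfies
$$d^*(fx,fz)=d(x,z).\tag{6}$$
Indeed, rounding gives the inequality $\ge$. Adding the inequalities for $x$ and $\bar x$ gives $24$ on both sides, by (5) and (Γ1). So equality holds.

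### Step 2. A full copy of $\Gamma_p$ labels every long pair

A *chart* of $Y$ is an admissible map $f:\Gamma_p\to Y$. Suppose that $f$ is a chart and $u\in Y^\circ$.

The function $x\mapsto d^*(u,fx)-12$ never vanishes, and it changes sign under $x\mapsto\bar x$. So some $x$ satisfies
$$d^*(u,fx)<12<d^*(u,f(x+1)).$$
By (Γ2), there is $v\in\Gamma_p$ with $d(v,x)<12<d(v,x+1)$.

Realize the quadruple $(fx,f(x+1),u,fv)$ in $\Gamma_p$. Its first two points become adjacent. By the uniqueness in (Γ2), its last two points coincide. Thus $d^*(u,fv)=0$.

A chart therefore determines a surjection $c:Y^\circ\to\Gamma_p$ that carries $d^*$ to $d$ and satisfies $c\circ f=\mathrm{id}$. Any two distance-preserving surjections differ by an isometry of $\Gamma_p$. Long pairs receive antipodal labels. So
$$w(Y)_x=\sup\{d(y,y')-(24-3\eta):\ (y,y')\text{ long},\ c(y)=x\}$$
defines an element of $(0,4\eta]^n/C_p$. Put $b(Y)=\min_xw(Y)_x$ if $Y$ has a chart, and $b(Y)=0$ otherwise.

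Suppose $Y$ has a chart, and transfer $\{0,1,2,\bar0,\bar1,\bar2\}\subset\Gamma_p$ to $Y$ by (T). The resulting map is admissible, and the images of antipodal pairs have length at least $24-\eta$. By (6) and (Γ2), the images of $0,1,2$ are labelled by three consecutive points. So each residue class modulo $3$ contains some $x$ with $w(Y)_x\ge2\eta$. Consequently,
$$0<b(Y)\le\eta\quad\Longrightarrow\quad\|\operatorname{pr}w(Y)\|_\infty\ge\eta/2.\tag{7}$$

Define
$$\theta_p(Y)=\begin{cases}[\operatorname{pr}w(Y)/b(Y)]&\text{if }Y\text{ has a chart},\\ \infty&\text{otherwise.}\end{cases}$$

### Step 3. Extension to $U$

Let $Y,Y'\in U\cap\mathcal M$ and $0<\delta<\eta$. Suppose $\rho_{2n}(Y,Y')<\delta/2$ and $b(Y)>2\delta$.

For each antipodal pair of labels, choose a long pair in $Y$ with these labels that comes within $\delta$ of the supremum defining $w(Y)$. Transfer these $2n$ points to $Y'$ by (T). The pairs remain long, and every distance is at least the corresponding distance in $\Gamma_p$ minus $5\eta$. So we obtain a chart of $Y'$, and with this chart
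$$w(Y')\ge w(Y)-2\delta\quad\text{in each coordinate}.\tag{8}$$
By symmetry, $|b(Y)-b(Y')|\le2\delta$ whenever $\rho_{2n}(Y,Y')<\delta/2$.

Let $(Y_j)$ be a $\rho$-Cauchy sequence in $U\cap\mathcal M$. Then $b(Y_j)$ converges. If the limit is $0$, then $\theta_p(Y_j)\to\infty$ by (7).

Suppose the limit is positive, and let $v,v'$ be limit points of representatives of $w(Y_j)$. By (8), $gv'\ge v$ and $g'v\ge v'$ for some $g,g'\in C_p$. Comparing the sums of the coordinates gives $gv'=v$. So $w(Y_j)$ converges in $\mathbb R^n/C_p$, and $\theta_p(Y_j)$ converges.

Thus $\theta_p$ takes Cauchy sequences to convergent sequences in the compact metrizable space $\Sigma_p$. Since $U\cap\mathcal M$ is dense in $U$, the map $\theta_p$ extends to a continuous map on $U$.

### Step 4. Small spheres

Fix $N$, and put $\varepsilon_N=\sum_{i>N}i2^{-i}$.

All distances in the spaces $\Gamma_p$ lie in $\{0,\dots,24\}$. So there is a number $M$, independent of $p$, with the following property. Each $\Gamma_p$ has a subset $S_p=\{s_1,\dots,s_M\}$, listed with repetitions if necessary, that is closed under antipodes and contains an isometric copy of every subset of $\Gamma_p$ with at most $N$ points.

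For $u\in[0,1]^n$, let $Y(u)$ be the metric quotient of $\Gamma_p$ under the pseudometric
$$d_u(y,z)=\max_{x\in\Gamma_p}u(x)\,|d(x,y)-d(x,z)|.$$
The space $Y(u)$ depends continuously on $u$, and
$$u(y)\,d(y,z)\le d_u(y,z)\le d(y,z).\tag{9}$$
Suppose $u=1$ on $S_p$ or on $S_p+3$. Then (9) gives $\mathcal D_i(Y(u))=\mathcal D_i(\Gamma_p)$ for all $i\le N$. Hence $\rho(Y(u),\Gamma_p)\le\varepsilon_N$.

For $s,t\in[0,1]$, put $\alpha(t)=\min(1,2-2t)$ and $\beta(t)=\min(1,2t)$, and define
$$u_t=\max\{\alpha(t)\mathbf 1_{S_p},\ \beta(t)\mathbf 1_{S_p+3}\},\qquad \Delta_p(s,t)=Y\big(s+(1-s)u_t\big).$$
Translation by $3$ gives $\Delta_p(s,0)=\Delta_p(s,1)$, and we have $\Delta_p(1,t)=\Gamma_p$. So $\Delta_p$ is a singular disc with centre $\Gamma_p$. It lies within $\varepsilon_N$ of its centre.

The boundary loop $t\mapsto Y(u_t)$ depends only on the set
$$R_p=\Big\{\big((d(s_i,y))_i,\ (d(s_i+3,y))_i\big):y\in\Gamma_p\Big\}\subset\{0,\dots,24\}^{2M}.$$
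Indeed, $Y(u_t)$ is isometric to $\{(\alpha(t)v,\beta(t)v'):(v,v')\in R_p\}\subset\ell_\infty^{2M}$.

There are only finitely many possible sets $R_p$. So there are arbitrarily large $p,q\in I$ with $M<q<p$ and $R_p=R_q$. The discs $\Delta_p$ and $\Delta_q$ then have the same boundary loop, and they combine into a map $\sigma:S^2\to\mathcal M$. By taking first $N$ and then $q$ large, we place the image of $\sigma$ in any prescribed neighbourhood of $\Xi$ inside $U$.

### Step 5. The spheres are essential

We compute $\theta_p\circ\sigma$. Every space on the disc $\Delta_q$ has at most $6q<6p$ points. It therefore has no chart, and $\theta_p=\infty$ on that disc.

Consider $Y(u)$ on the disc $\Delta_p$, where $u=s+(1-s)u_t$. By (9), only antipodal pairs can be long. In the maximum defining $d_u(y,\bar y)$, the terms with $x\in\{y,\bar y\}$ equal $24u(y)$, and all other terms are at most $8$. So $(y,\bar y)$ is long exactly when $u(y)>1-\eta/8$.

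If this fails for some $y$, then $Y(u)^\circ$ has fewer than $6p$ points, and $\theta_p=\infty$. If it holds for all $y$, then the quotient map is a chart by (9), and
$$w=24u-(24-3\eta),\qquad \operatorname{pr}w=24(1-s)\operatorname{pr}u_t.$$

The vector $u_t\in\mathbb R^n$ is nonzero and has at most $M<p$ nonzero coordinates. Each residue class has $p$ coordinates, so $\operatorname{pr}u_t\ne0$.

It follows that $\theta_p\circ\sigma$ takes the value $0$ only at the centre of $\Delta_p$. For $s_0<1$ close to $1$, it omits $\infty$ on the disc $\{s\ge s_0\}$ of $\Delta_p$. It maps the circle $\{s=s_0\}$ to a loop in $(V\setminus\{0\})/C_p$ that lifts to a path from a vector to its shift by $3$.

Apply the Mayer–Vietoris sequence to the cover of $\Sigma_p$ by $\Sigma_p\setminus\{\infty\}$ and $\Sigma_p\setminus\{0\}$. The connecting homomorphism
$$H_2(\Sigma_p;\mathbb Z)\to H_1((V\setminus\{0\})/C_p;\mathbb Z)$$
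sends $(\theta_p\circ\sigma)_*[S^2]$ to the class of this loop, up to sign. That class is nonzero by (Γ4). Hence $\sigma_*[S^2]\ne0$ in $H_2(U;\mathbb Z)$.

So no neighbourhood of $\Xi$ contracts in $U$. Absolute neighbourhood retracts, including the Hilbert cube, are locally contractible. This proves Theorem 4. ∎
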